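\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.00in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eng}{\mathscr E}
\newcommand{\dom}{\mathcal D}

\title{A variational proof of spectral gaps on $3N$-gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelleher, Gupta, Margenot, Marsh, Oakley and Teplyaev proved that the eigenvalues of the Laplacian on every $3N$-gasket satisfy $\limsup\lambda_{k+1}/\lambda_k>1$. We give a short proof from the min--max principle, with test functions built from one eigenfunction and its rotations. It uses neither spectral decimation nor complex dynamics, and no eigenvalue is computed. The proof places a gap after the first $(3N)^n$ eigenvalues for every $n\geq1$, under both Neumann and Dirichlet boundary conditions. It also applies to the pentagasket.
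\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On some fractals the ratio of consecutive eigenvalues of the Laplacian does not tend to $1$, and the spectrum is then said to have gaps. Weyl's law rules this out on compact manifolds. Strichartz \cite{Str05} showed that gaps, together with heat kernel estimates, make the Fourier series of continuous functions converge uniformly along a subsequence. The $3N$-gaskets are an infinite family of fractals that begins with the Sierpinski gasket and the hexagasket. Their spectra were shown to have gaps in \cite[Theorem~2.4]{KGM}, and our purpose is to give an elementary proof of that theorem. We do not revisit the heat kernel estimates or the explicit list of eigenvalues also obtained in \cite{KGM}.

Earlier proofs of gaps rest on spectral decimation, which describes the eigenvalues through the backward orbits of a rational function $R$. See \cite{FS92,GRS01} for the Sierpinski gasket, \cite{DS09} for hierarchical gaskets, and \cite{Zhou10} for general criteria in terms of $R$. Hare, Steinhurst, Teplyaev and Zhou \cite{HSTZ} proved for a class of fully symmetric fractals that gaps exist exactly when the Julia set of $R$ is totally disconnected. The proof in \cite{KGM} takes this route. It expresses $R$ through Chebyshev polynomials with the help of computer algebra, locates the poles of $R$, deduces that the Julia set is totally disconnected, and then follows \cite{HSTZ}.

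We work directly with the energy form. Let $m=3N$, let $c$ be the scaling factor of the Laplacian, and let $\lambda_1$ be its first positive eigenvalue. Cutting the fractal into its $m^n$ cells of level $n$ shows that at most $m^n$ eigenvalues lie below $c^n\lambda_1$. To obtain a gap it therefore suffices to find an $m$-dimensional space of functions that vanish on the boundary and have Rayleigh quotient less than $c\lambda_1$. A copy of a $\lambda_1$-eigenfunction on a cell of level one has quotient exactly $c\lambda_1$ on that cell, and adding a nonzero constant lowers the quotient. Because the cells form a ring, there are enough ways to glue such pieces together.

The tools are familiar. Dirichlet--Neumann bracketing over cells was used by Kigami and Lapidus \cite{KL93} to obtain Weyl asymptotics on fractals. Opening gaps by comparing Dirichlet and Neumann eigenvalues of one cell is a known method for periodic manifolds and graphs; see Lled\'o and Post \cite{LP04,LP08}. Gluing rescaled eigenfunctions is the usual way to produce eigenvalues of high multiplicity on fractals \cite{FS92,ASST,Str06}. The step added here is Proposition~\ref{prop-test}, which turns such a gluing into the strict inequality that bracketing needs.

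\section{Definitions and main results}\label{sec-results}

Fix $N\geq1$ and put $m=3N$. The $3N$-gasket $K$ is the post-critically finite self-similar set with boundary $V_0=\{v_1,v_2,v_3\}$ and maps $F_j:K\to K$, indexed by $j$ modulo $m$, that satisfy
\[
F_j(v_3)=F_{j+1}(v_2),\qquad F_{kN}(v_1)=v_k\quad(k=1,2,3).
\]
The cells $F_j(K)$ form a ring and meet only at the \emph{junctions} $x_j=F_j(v_3)$, none of which is in $V_0$. The third vertex $F_j(v_1)$ of a cell belongs to no other cell, and it is in $V_0$ exactly when $N$ divides $j$.

For a word $w=w_1\cdots w_n$ of length $|w|=n$, let $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$, and let $V_n=\bigcup_{|w|=n}F_w(V_0)$. These sets increase with $n$, and distinct $n$-cells $F_w(K)$ meet only in $V_n$. We make $V_n$ a graph by joining points of the same $n$-cell. We write $\ell(V_n)$ for the space of real functions on $V_n$, and $\Delta_nf(x)$ for $f(x)$ minus the average of $f$ over the neighbors of $x$. The Laplacian of \cite{KGM} is the self-adjoint operator determined by
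\[
\Delta=\lim_{n\to\infty}c^n\Delta_n,\qquad c=m\rho,\qquad \rho=1+2N/3.
\]
The limit is taken at all vertices, including those of $V_0$, so this is the Neumann Laplacian. Let $\lambda_0\leq\lambda_1\leq\cdots$ be its eigenvalues, repeated according to multiplicity. Let $\lambda^D_0\leq\lambda^D_1\leq\cdots$ be the eigenvalues with Dirichlet conditions on $V_0$, also numbered from $0$.

\begin{thm}\label{thm-gaps}
For every $N\geq1$ there is a number $a$ with $0<a<c\lambda_1$ such that, for all $n\geq1$,
\begin{equation}\label{e-main}
\lambda_{m^n-1}\leq\lambda^D_{m^n-1}\leq c^{n-1}a<c^n\lambda_1\leq\lambda_{m^n}\leq\lambda^D_{m^n}.
\end{equation}
In particular $\limsup_{k\to\infty}\lambda_{k+1}/\lambda_k\geq c\lambda_1/a>1$, and the same holds for the Dirichlet eigenvalues.
\end{thm}

Section~\ref{sec-energy} recalls the energy form, and the proof is given in Sections~\ref{sec-test} and~\ref{sec-gaps}.

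The argument reaches beyond spectral decimation. As noted in \cite[Section~3]{HSTZ}, decimation is not available on the pentagasket, although the numerical results of \cite{ASST} suggest that its spectrum has gaps. We know of no earlier proof that it does.

\begin{thm}\label{thm-penta}
The conclusions of Theorem~\ref{thm-gaps} hold for the standard Laplacian on the pentagasket, with $m=5$ and with $c$ the scaling factor of that Laplacian.
\end{thm}

This is proved in Section~\ref{sec-penta}, which is not needed for Theorem~\ref{thm-gaps}.

\section{Measure, energy and symmetry}\label{sec-energy}

Let $\mu$ be the self-similar probability measure that gives each $n$-cell mass $m^{-n}$, and let $\|\cdot\|$ be the norm of $L^2(K,\mu)$. For $u\in C(K)$ put
\[
\eng_n(u)=\frac16\sum_{|w|=n}\ \sum_{i<k}\bigl(u(F_w(v_i))-u(F_w(v_k))\bigr)^2,
\qquad
\eng(u)=\lim_{n\to\infty}\rho^n\eng_n(u).
\]
The sequence is nondecreasing because $\rho$ is the resistance scaling factor \cite{BCF}. (Replace each triangle by a star of unit resistors. The network $V_1$ then reduces to three unit legs attached to a triangle with sides $2N$, and hence to a star with legs $1+2N/3$.) Let
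\[
\dom=\{u\in C(K):\eng(u)<\infty\},\qquad \dom_0=\{u\in\dom:u|_{V_0}=0\}.
\]

We use the following facts from the construction of the Laplacian. They hold for every regular harmonic structure on a connected post-critically finite set \cite[Chapter~3]{Kig01}.
\begin{enumerate}
\item The forms $(\eng,\dom)$ and $(\eng,\dom_0)$ are closed in $L^2(K,\mu)$. Their operators are the Neumann and Dirichlet Laplacians, and both have compact resolvent.
\item Only constants have zero energy, so $0=\lambda_0<\lambda_1$.
\item Each $g\in\ell(V_0)$ has a unique extension $h_g\in\dom$ of least energy. This harmonic extension is linear in $g$.
\end{enumerate}

Write $Q_\lambda(u,v)=\eng(u,v)-\lambda\int uv\,d\mu$ and $Q_\lambda(u)=Q_\lambda(u,u)$. The definitions give
\begin{equation}\label{e-ss}
\eng(u)=\rho^n\sum_{|w|=n}\eng(u\circ F_w),\qquad
\|u\|^2=m^{-n}\sum_{|w|=n}\|u\circ F_w\|^2 .
\end{equation}
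Thus a continuous function $u$ is in $\dom$ if and only if all its pieces $u\circ F_w$, $|w|=n$, are in $\dom$. In that case
\begin{equation}\label{e-scale}
Q_{c^n\lambda}(u)=\rho^n\sum_{|w|=n}Q_\lambda(u\circ F_w).
\end{equation}

Finally, let $\tau$ be the rotation of the ring by a third of a turn, defined by $\tau\circ F_j=F_{j+N}$. It is a homeomorphism of $K$ of order three that permutes $V_0$ cyclically. By \eqref{e-ss} with $n=1$, the map $u\mapsto u\circ\tau$ preserves energy and norm. It therefore preserves each eigenspace and the space of harmonic functions.

\section{Construction of the test functions}\label{sec-test}

For $g\in\ell(V_0)$ let $\overline g$ be the average of its values. For $f\in\ell(V_1)$ let $f_j=f\circ F_j\in\ell(V_0)$. We first show that the cell averages $\overline{f_j}$ can be prescribed freely. This is a version of the usual rank computation for the unsigned incidence matrix of a graph.

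\begin{lem}\label{lem-W}
There is an $m$-dimensional space $W\subset\ell(V_1)$ of functions vanishing on $V_0$ on which the quadratic form $S(f)=\sum_j(\overline{f_j})^2$ is positive definite.
\end{lem}

\begin{proof}
Consider the map $f\mapsto(3\overline{f_j})_{j}\in\R^m$ on functions vanishing on $V_0$. It suffices to show that it is onto, for then any complement of its kernel serves as $W$. Let $e_j$ be the standard basis vectors of $\R^m$. The indicator of $x_j$ is sent to $e_j+e_{j+1}$, so the map is onto as soon as its range contains $e_1$. If $N\geq2$, then $e_1$ is the image of the indicator of $F_1(v_1)$. If $N=1$, then $2e_1=(e_1+e_2)-(e_2+e_3)+(e_3+e_1)$.
\end{proof}

\begin{prop}\label{prop-test}
There is an $m$-dimensional space $X\subset\dom_0$ such that $\eng(u)<c\lambda_1\|u\|^2$ for all nonzero $u\in X$.
\end{prop}

\begin{proof}
Write $Q=Q_{\lambda_1}$. We shall find a linear map $H:\ell(V_0)\to\dom$ with $(Hg)|_{V_0}=g$ such that
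\begin{equation}\label{e-goal}
\sum_jQ(Hf_j)<0\qquad\text{for all nonzero }f\in W.
\end{equation}
Given $H$, define $u_f$ for $f\in W$ by $u_f\circ F_j=Hf_j$. The pieces agree at the junctions and $u_f$ extends $f$, so $u_f\in\dom_0$. By \eqref{e-scale} and \eqref{e-goal} we have $Q_{c\lambda_1}(u_f)<0$ for $f\neq0$. Hence $X=\{u_f:f\in W\}$ is as required.

To construct $H$, fix a Neumann eigenfunction $\varphi$ with eigenvalue $\lambda_1$.

\smallskip
\emph{Case 1: $\varphi$ is not constant on $V_0$.}
The eigenfunction $\chi=\varphi-\varphi\circ\tau$ restricts to a nonzero vector in the plane $\{g\in\ell(V_0):\overline g=0\}$. Since $\tau$ rotates this plane through $2\pi/3$, the restrictions of $\chi$ and $\chi\circ\tau$ form a basis of it. So each $g\in\ell(V_0)$ has a unique extension
\[
Hg=\overline g+\chi_g,\qquad \chi_g\in\operatorname{span}\{\chi,\chi\circ\tau\}.
\]
The eigenvalue equation says that $Q(\chi_g,v)=0$ for all $v\in\dom$. Hence $Q(Hg)=-\lambda_1\overline g^{\,2}$. The sum in \eqref{e-goal} equals $-\lambda_1S(f)$, which is negative.

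\smallskip
\emph{Case 2: $\varphi$ equals a constant $b$ on $V_0$.}
The function
\[
\psi=\Bigl(\sum_{k=0}^2(\varphi\circ\tau^k-b)^2\Bigr)^{1/2}
\]
is $\tau$-invariant, vanishes on $V_0$ and has positive integral. The triangle inequality in $\R^3$, applied to each term of $\eng_n$, gives $\eng(\psi)\leq3\eng(\varphi)=3\lambda_1\|\varphi\|^2$. Since $\varphi$ has mean zero, $\|\psi\|^2=3\|\varphi\|^2+3b^2$. Thus $\psi\in\dom_0$ and $Q(\psi)\leq0$.

The average of the three rotations of $h_g$ is harmonic and equals $\overline g$ on $V_0$, so it is the constant $\overline g$. As $Q$ and $\psi$ are $\tau$-invariant, it follows that
\[
Q(h_g,\psi)=\overline g\,Q(1,\psi)=-\lambda_1\overline g\int\psi\,d\mu .
\]
Put $Hg=h_g+t\,\overline g\,\psi$. Expanding and using $Q(\psi)\leq0$, we get
\[
\sum_jQ(Hf_j)\leq\sum_jQ(h_{f_j})-2t\lambda_1S(f)\int\psi\,d\mu .
\]
The first sum on the right is a quadratic form in $f$ that does not depend on $t$. Since $S$ is positive definite on the finite-dimensional space $W$, \eqref{e-goal} holds once $t$ is large enough.
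\end{proof}

\section{Gaps in the spectrum}\label{sec-gaps}

\begin{proof}[Proof of Theorem~\ref{thm-gaps}]
Let $a$ be the maximum of $\eng(u)$ over $u\in X$ with $\|u\|=1$. By Proposition~\ref{prop-test} and compactness, $0<a<c\lambda_1$.

Place an arbitrary element of $X$ on each of the $m^{n-1}$ cells of level $n-1$. The pieces vanish on $V_{n-1}$, so they fit together, and the resulting functions form a subspace of $\dom_0$ of dimension $m^n$. By \eqref{e-scale}, $\eng(u)\leq c^{n-1}a\|u\|^2$ on this subspace. The min--max principle gives
\[
\lambda^D_{m^n-1}\leq c^{n-1}a.
\]

Next suppose that $u\in\dom$ satisfies the $m^n$ linear conditions $\int u\circ F_w\,d\mu=0$, $|w|=n$. Each $u\circ F_w$ is orthogonal to the constants, so $Q_{\lambda_1}(u\circ F_w)\geq0$. By \eqref{e-scale}, $\eng(u)\geq c^n\lambda_1\|u\|^2$. The min--max principle now gives
\[
\lambda_{m^n}\geq c^n\lambda_1.
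\]
Finally, $\lambda_k\leq\lambda_k^D$ for all $k$ because $\dom_0\subset\dom$. This proves \eqref{e-main}.
\end{proof}

\section{Gaps on the pentagasket}\label{sec-penta}

Let $\omega=e^{2\pi i/5}$ and $r=(3-\sqrt5)/2$. The pentagasket is the attractor of the five maps $F_j(z)=\omega^j(1+r(z-1))$, indexed modulo $5$. Its boundary $V_0$ consists of the points $p_j=\omega^j=F_j(p_0)$. Its cells meet only at the junctions $x_j=F_j(p_2)=F_{j+1}(p_3)$.

It is a nested fractal, so it carries a self-similar energy with equal weights $\rho>1$ that is invariant under $\tau(z)=\omega z$; see \cite{Lin90} or \cite[Section~3.8]{Kig01}. This energy is defined as in Section~\ref{sec-energy}, with suitable nonnegative conductances between the points of $V_0$ in place of $1/6$. The standard Laplacian is its operator with respect to the uniform self-similar measure. Facts (1)--(3) and formulas \eqref{e-ss} and \eqref{e-scale} hold with $m=5$ and $c=5\rho$.

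\begin{proof}[Proof of Theorem~\ref{thm-penta}]
Section~\ref{sec-gaps} applies unchanged, so we need only establish Proposition~\ref{prop-test}. Let $W$ be the space of functions on $V_1$ supported on the five junctions. For $f\in W$ we have $5\overline{f_j}=f(x_{j-1})+f(x_j)$. Since $5$ is odd, these numbers all vanish only if $f=0$. Thus $S$ is positive definite on $W$, and Case~2 goes through with five rotations in place of three.

In Case~1, the restrictions of the $\lambda_1$-eigenfunctions to $V_0$ form a $\tau$-invariant space that contains a nonconstant function. Under $\tau$, the space $\ell(V_0)$ splits into three inequivalent irreducible real representations: the constants and the Fourier planes of frequencies $1$ and $2$. So for some $l\in\{1,2\}$ there are $\lambda_1$-eigenfunctions $\chi$ and $\eta$ with
\[
\chi(p_k)=\cos(2\pi lk/5),\qquad \eta(p_k)=\sin(2\pi lk/5).
\]
Here $\chi(p_2)=\chi(p_3)\neq1$ and $\eta(p_2)=-\eta(p_3)\neq0$. Put
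\[
Hg=\frac{g(p_2)+g(p_3)}2\cdot\frac{1-\chi}{1-\chi(p_2)}
+\frac{g(p_2)-g(p_3)}2\cdot\frac{\eta}{\eta(p_2)} .
\]
Then $Hg$ agrees with $g$ at $p_2$ and $p_3$ and vanishes at $p_0$. This is enough for the formula $u_f\circ F_j=Hf_j$ to define an element $u_f$ of $\dom_0$. As before, only the constant term of $Hf_j$ contributes to $Q(Hf_j)$, so $Q_{c\lambda_1}(u_f)$ is a negative multiple of $S(f)$. In particular $f\mapsto u_f$ is injective on $W$, and its image is the required space $X$.
\end{proof}

\end{document}
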